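# Strict models for homotopy coherent coalgebras and bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every presentably symmetric monoidal ∞-category has a monoidal model in which strict coalgebras, over any prescribed set of operads, present the homotopy coherent ones. We also construct a model whose cofibrations are the monomorphisms and which simultaneously rigidifies algebras over all operads, coassociative coalgebras, cocommutative coalgebras and bialgebras. This applies to spectra, where rigidification of coalgebras fails in all the standard models.

## 1. Introduction

Throughout, *monoidal* means symmetric monoidal, and monoidal functors are strong. Unless stated otherwise, an *operad* is a small coloured symmetric operad in simplicial sets. The operads Ass and Com are unital.

### Previous results

For algebras, the choice of a good point-set model is well understood. Nikolaus and Sagave [NS] showed that every presentably monoidal ∞-category $\mathcal C$ is presented by a monoidal model category. Building on Pavlov and Scholbach [PS1, PS2], Bayındır and Chorny [BC] replaced any simplicial combinatorial monoidal model category by an *admissible* one, in which algebras over every operad inherit a model structure. Arakawa [Ara] proved that combinatorial monoidal models of $\mathcal C$ are unique up to monoidal Quillen equivalence, which removes the simplicial hypothesis.

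For coalgebras, let $\mathbf M$ be a simplicial monoidal model of $\mathcal C$ with cofibrant unit, and let $\mathbf M^c$ be its subcategory of cofibrant objects. The rigidification problem asks whether the comparison functor

$$\mathrm{CoAlg}_O(\mathbf M^c)[W^{-1}]\longrightarrow \mathrm{CoAlg}_O(\mathcal C):=\mathrm{Alg}_O(\mathcal C^{op})^{op}\tag{1}$$

is an equivalence.

- Péroux and Shipley [PSh] proved that every coassociative coalgebra in symmetric spectra, orthogonal spectra, Γ-spaces, $\mathcal W$-spaces or EKMM spectra is cocommutative. Péroux [P1] deduced the failure of (1) for the diagram models.
- Even constructing a model structure on coalgebras often requires giving up the monoidal model structure on $\mathbf M$; see [HKRS] and [BP, Remark 2.15].
- The strongest positive result I know is due to Petersen, Roca i Lucio and Yalin [PRY]. They rectify coalgebras over *cofibrant* dg operads in chain complexes over a *field*. They write that "it does not seem reasonable to hope for a rectification of coassociative coalgebras, under any reasonable hypotheses", apart from sufficiently connective dg coalgebras.

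### New results

We show that the failure of (1) can always be repaired by changing the model.

**Theorem A.** *Let $\mathcal C$ be a presentably monoidal ∞-category and $\mathfrak O$ any set of operads. Then $\mathcal C$ is presented by a left proper, combinatorial, simplicial monoidal model category $\mathbf M$ with cofibrant unit, such that (1) is an equivalence for every $O\in\mathfrak O$.*

There is no cofibrancy, Σ-freeness, connectivity or conilpotence hypothesis. For example, one model of spectra rigidifies coassociative, cocommutative and $E_n$-coalgebras, cooperads, and coalgebras equipped with a comodule.

More is true for the *flat* operads of §3. These include Ass, Com, the operad for an algebra with a left module, and a weakly equivalent model of every operad without nullary operations.

**Theorem B.** *Suppose that $\mathfrak O$ consists of flat operads and contains* Ass *and* Com. *Then $\mathbf M$ can be chosen to be a category of simplicial presheaves with the following properties.*

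1. *The cofibrations are the monomorphisms. In particular, every object is cofibrant and $\otimes$ preserves all weak equivalences.*
2. *For $O\in\mathfrak O$, the category $\mathrm{CoAlg}_O(\mathbf M)$ is a combinatorial simplicial monoidal model category, with cofibrations and weak equivalences created in $\mathbf M$. It presents $\mathrm{CoAlg}_O(\mathcal C)$.*
3. *There is a second monoidal model structure $\mathbf M^+$, with the same weak equivalences, which is admissible for all coloured operads with values in $\mathbf M$. For every simplicial operad $P$, the model category $\mathrm{Alg}_P(\mathbf M^+)$ presents $\mathrm{Alg}_P(\mathcal C)$.*
4. *Suppose that $O=\mathrm{Ass}$ and $P$ is arbitrary, or that $P=\mathrm{Ass}$ and $O\in\mathfrak O$. Then $\mathrm{Alg}_P(\mathrm{CoAlg}_O(\mathbf M))$ has a model structure with weak equivalences created in $\mathbf M$, and it presents $\mathrm{Alg}_P(\mathrm{CoAlg}_O(\mathcal C))$.*

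Part (4) covers bialgebras, commutative bialgebras and cocommutative bialgebras. Section 8 shows that, for spectra, two model structures are necessary.

By [Ara, Theorem A], every combinatorial monoidal model category satisfying the unit axiom used in [BC] is connected to these models by monoidal Quillen equivalences. Theorem B therefore extends the admissible replacement theorem to coalgebras and bialgebras. The models are built by transfinite induction and depend on $\mathfrak O$. I do not claim that one model works for coalgebras over the proper class of all operads.

**Method.** As in [Dug, NS, BC], $\mathbf M$ is a localization of presheaves on a small category $A$. The new ingredient is an explicit way to adjoin to $A$ a strict coalgebra under a given one, realizing any prescribed coherent map (§4). After iterating this, an approximation argument proves that (1) is an equivalence. Cofree coalgebras never have to be computed.

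## 2. Conventions

For a simplicial category $A$, let $NA$ be its coherent nerve, taken after applying $\mathrm{Ex}^\infty$ to the mapping spaces. Define the operadic nerve $N^\otimes O$ likewise. The functor $N$ preserves filtered unions and takes monoidal simplicial categories to monoidal ∞-categories.

An *$O$-coalgebra* in a monoidal simplicial category $B$ is an operad map $O\to B^{op}$. These form an ordinary category $\mathrm{CoAlg}_O(B)$. A monoidal functor $NB\to\mathcal C$ induces a functor $\mathrm{CoAlg}_O(B)\to\mathrm{CoAlg}_O(\mathcal C)$. The target is presentable, and its colimits and equivalences are detected colourwise [P2, §2].

The *envelope* $E=\mathrm{Env}(O)$ has finite lists of colours as objects, concatenation as tensor product, and

$$E(t,s)=\coprod_{f:t\to s}\ \prod_j O(f^{-1}j;s_j),$$

where $f$ runs over functions between the indexing sets. For a coalgebra $X$, put $X^t=\bigotimes_iX_{t_i}$.

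For a small monoidal simplicial category $A$, let $\widehat A$ be the category of simplicial presheaves with Day convolution. Write $y:A\to\widehat A$ for the Yoneda embedding and $*$ for the terminal presheaf.

Call $A$ *flat* if pushout products of monomorphisms in $\widehat A$ are monomorphisms and $\otimes$ preserves objectwise weak equivalences. The injective model structure is then monoidal, by two-out-of-three. We treat two cases in parallel.

- In the **projective case**, used for Theorem A, $\widehat A$ has the projective model structure.
- In the **injective case**, used for Theorem B, $A$ and $O$ are flat and $\widehat A$ has the injective model structure.

In both cases $\widehat A$ is a left proper combinatorial simplicial monoidal model category. Its cofibrations are monomorphisms, its unit is cofibrant, and its generating cofibrations have cofibrant domains.

The ordinary and the coherent nerve of $\widehat A^c$ have the same localization at the weak equivalences [HA, 1.3.4.7], namely the presheaf ∞-category $\mathcal P(NA)$ [HTT, 4.2.4.4]. The induced monoidal structure is Day convolution [HA, 4.1.7.4, 4.8.1.12]. A monoidal functor $h:NA\to\mathcal C$ extends to a colimit-preserving monoidal functor on $\mathcal P(NA)$ [HA, 4.8.1.10]. We obtain a monoidal functor

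$$\hat h:N(\widehat A^c)\to\mathcal C,\qquad \hat hy\simeq h.$$

We use two of its properties.

**(H1)** The functor $\hat h$ preserves the initial object, pushouts along cofibrations, and filtered colimits in $\widehat A$ whose terms and colimit are cofibrant. Indeed, these are homotopy colimits.

**(H2)** If $F:\widehat{A'}\to\widehat A$ is a simplicial left Quillen functor and $\hat hFy\simeq h'$, then $\hat hF\simeq\hat h'$. Indeed, both come from colimit-preserving functors that agree on representables.

## 3. Flat operads

Call $O$ *flat* if left Kan extension along concatenation,

$$H\longmapsto\Big(s\mapsto\int^{p,q\in E}E(pq,s)\times H(p,q)\Big),$$

preserves monomorphisms and objectwise weak equivalences of simplicial functors $H:E\times E\to\mathrm{sSet}$. This section is needed only for Theorem B.

**Proposition 3.1.** *The following operads are flat:*

*(a)* Com, *and every operad that is free in each simplicial degree on a set of operations of positive arity;*

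*(b)* Ass, *and the operad for an associative algebra with a left module.*

The standard free simplicial resolution of an operad without nullary operations falls under (a). So does the trivial operad.

*Proof of (a).* Suppose that, in every simplicial degree, the weight $(p,q)\mapsto E(pq,s)$ is a coproduct of representables. Then the Kan extension is degreewise a coproduct of evaluations, so it preserves monomorphisms. The map to it from the two-sided bar construction is a weak equivalence in each simplicial degree, and hence on diagonals. Since the bar construction preserves weak equivalences, $O$ is flat.

For Com the weight is represented by $(s,s)$. For a free operad, an element of the weight is a forest whose leaves are divided into two classes. It is uniquely a composite of its maximal subtrees with leaves in a single class and of the forest left after pruning them. Hence the weight is a coproduct of representables, indexed by the pruned forests.

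*Proof of (b).* Let $\Delta_+$ be the category of finite, possibly empty, linear orders. For Ass, the comma category of concatenation over $s$ is a product with one factor for each entry of $s$. Each factor is the category of triples consisting of $p,q\in\Delta_+$ and a shuffle of $p$ with $q$. The Kan extension is therefore computed by iterating the functor

$$\Phi(H)=\int^{p,q\in\Delta_+}\mathrm{Sh}(p,q)\times H(p,q),\qquad H:\Delta_+\times\Delta_+\to \mathrm{sSet}.$$

Let $q^\vee$ be the ordered set of initial segments of $q$, which is contravariant in $q$. A shuffle is the same as a monotone map $p\to q^\vee$. Thus

$$\Phi(H)=\int^{q\in\Delta_+}K(q,q),\qquad K(q,q')=H(q^\vee,q').$$

The augmented simplicial object $q\mapsto q^\vee$ is split. Indeed, $q^\vee$ is the set of nonempty initial segments of $\{\bot\}+q$, and this is functorial in all bottom-preserving monotone maps. In particular, $\operatorname{colim}_{\Delta^{op}}K(-,\emptyset)\to K(\emptyset,\emptyset)$ is an isomorphism. The map from the coend over $\Delta$ to the coend over $\Delta_+$ is a pushout of this isomorphism. We may therefore restrict to $\Delta$.

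Regard $K$ as a cosimplicial object in $q'$. Its *maximal augmentation* is

$$K_0(q)=\operatorname{eq}\big(K(q,[0])\rightrightarrows K(q,[1])\big).$$

We use two standard facts. A monomorphism inducing an isomorphism on maximal augmentations is a Reedy cofibration [BK, X.4.2]. Also, the coend is left Quillen for the Reedy structure, because its weight $\Delta^\bullet$ is Reedy cofibrant [RV].

View $K_0$ as constant in $q'$, and put $\widetilde K=K\times\Delta^{q'}$ and $\widetilde K_0=K_0\times\Delta^{q'}$. These two objects are Reedy cofibrant, and both $K_0\to K$ and $\widetilde K_0\to\widetilde K$ are Reedy cofibrations.

The map $\int\widetilde K_0\to\int K_0$ is $|K_0|\to\operatorname{colim}K_0$. It is a weak equivalence, because $K_0(q)$ is a functor of $q^\vee$ and is therefore split. Put $R=K_0\amalg_{\widetilde K_0}\widetilde K$. By left properness, $\int\widetilde K\to\int R$ is a weak equivalence. The map $R\to K$ is a weak equivalence between cofibrant objects under $K_0$, so $\int R\to\int K$ is a weak equivalence too.

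Thus $\Phi(H)$ is naturally weakly equivalent to $\int\widetilde K$, which is homotopy invariant in $H$. So $\Phi$ preserves weak equivalences.

Since $\Phi$ is computed degreewise, it suffices to check preservation of monomorphisms for set-valued $H'\subset H$. The double mapping cylinder of $H\leftarrow H'\to H$ is weakly equivalent to the pushout. Applying $\Phi$, we find that the double mapping cylinder of $\Phi H\leftarrow\Phi H'\to\Phi H$ is a graph with contractible components. It has no parallel edges, so $\Phi H'\to\Phi H$ is injective.

For the module operad, an entry of $s$ of module colour contributes two symmetric summands, according to whether the module input lies in $p$ or in $q$. In the first, $p$ ranges over nonempty orders and top-preserving maps, and shuffles are top-preserving maps $p\to q^\vee$. The splitting above preserves top elements, so the same proof applies. ∎

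## 4. Adjoining a coalgebra

Let $X$ be an $O$-coalgebra in a monoidal simplicial category $B$. We define an operad $T$ whose colours are the objects $b$ of $B$ together with the colours $c$ of $O$. Put $\rho(b)=b$ and $\rho(c)=X_c$, and set

$$T(d_1,\dots,d_n;b)=B(b,\rho d_1\otimes\cdots\otimes\rho d_n).$$

Set $T(d_1,\dots,d_n;c)=O(d_1,\dots,d_n;c)$ if all the $d_i$ are colours of $O$, and let this space be empty otherwise. Composition comes from $O$, from $B^{op}$ and from the operad map $X$. Then $O$ and $B^{op}$ are full suboperads of $T$, and $\rho:T\to B^{op}$ is a retraction.

The lists $(b,t)$ with exactly one entry from $B$ span a reflective subcategory of $\mathrm{Env}(T)$. The reflector is

$$\Lambda(b_1,\dots,b_k,t)=(b_1\otimes\cdots\otimes b_k,t).$$

It inverts the concatenation of a unit map with any list. Hence the subcategory inherits a monoidal structure for which $\Lambda$ is monoidal. Let $B\langle X\rangle$ be the opposite of this subcategory. Explicitly,

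$$B\langle X\rangle\big((a,s),(b,t)\big)=\coprod_{U\subset t}B(a,b\otimes X^U)\times E(t\setminus U,s).\tag{2}$$

The tensor product is $(a,s)\otimes(b,t)=(a\otimes b,st)$. On morphisms it tensors the first factors and concatenates the second.

We identify $b$ with $(b,\emptyset)$. The objects $Y_c=(\mathbb 1,c)$ form an $O$-coalgebra $Y$, and the identities of the $X_c$ define a coalgebra map $\varepsilon:X\to Y$.

**Lemma 4.1.** *Let $B$ be small, let $h:NB\to\mathcal C$ be monoidal, and let $\varphi:hX\to Z$ be any map in $\mathrm{CoAlg}_O(\mathcal C)$. Then $h$ extends to a monoidal functor $h':N(B\langle X\rangle)\to\mathcal C$ with $h'(\varepsilon)\simeq\varphi$ under $hX$.*

*Proof.* Put $\mathcal E=\mathcal C^{op}$, with structure map $p:\mathcal E^\otimes\to\mathrm{Fin}_*$. Regard $\varphi$ as an algebra map $Z\to hX$ in $\mathcal E$. Let $k:O\to T$ be the inclusion.

We claim that the restriction $k^*:\mathrm{Alg}_T(\mathcal E)\to\mathrm{Alg}_O(\mathcal E)$ has a fully faithful right adjoint $k_*$, whose values at the colours from $B$ are terminal.

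Let $z$ be an object of $N^\otimes T$. Every morphism from $z$ to an object of $N^\otimes O$ must discard the entries from $B$. So the inert map $z\to z_O$ that discards exactly these entries is initial among such morphisms. Consequently, a functor $F$ over $\mathrm{Fin}_*$ is a $p$-right Kan extension from $N^\otimes O$ exactly when each map $F(z)\to F(z_O)$ is $p$-cartesian.

An inert map in $\mathcal E^\otimes$ that discards only terminal objects is $p$-cartesian, since spaces of operations into a terminal object are contractible. The relative Kan extension therefore exists, is given by inserting terminal objects, and is right adjoint to restriction [HTT, 4.3.2.15, 4.3.2.17]. The extension of an algebra preserves inert maps. On entries from $O$ this holds by assumption, and on the remaining entries we have maps between terminal objects. This proves the claim.

Put $g_0=h\rho\in\mathrm{Alg}_T(\mathcal E)$, so that $k^*g_0=hX$. Since $\mathcal E$ is complete, limits of algebras exist and are computed colourwise [HA, 3.2.2.4]. Form

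$$g=g_0\times_{k_*k^*g_0}k_*Z.$$

The projection $\pi:g\to g_0$ is an equivalence on $B^{op}$ and restricts to $\varphi$ on $O$. The map $\varepsilon$ comes from a map of $O$-algebras in $T$ that $\rho$ sends to the identity. Naturality of $\pi$ thus identifies $g(\varepsilon)$ with $\varphi$.

The algebra $g$ corresponds to a monoidal functor $N\mathrm{Env}(T)\to\mathcal E$ [HA, 2.2.4.9]. This functor inverts the unit maps of $\Lambda$, because $g|B^{op}\simeq h$ is strong monoidal. It therefore factors monoidally through the localization $N\Lambda$ [HA, 4.1.7.4]. Taking opposites gives $h'$. ∎

Now let $X$ be an $O$-coalgebra in $\widehat A^c$. Define $A[X]\subset\widehat A\langle X\rangle$ to be the full subcategory on the objects $(ya,s)$. It is a small monoidal simplicial category containing $A$. For a coalgebra $X_0$ in $A$ we have $A[yX_0]=A\langle X_0\rangle$.

Call a full monoidal inclusion $i:A\to A'$ *good* if $i_!$ is left Quillen and the restriction $i^*$ is monoidal and preserves cofibrations. Here "monoidal" means that the canonical lax structure on $i^*$ is invertible. Since $i^*$ preserves colimits and simplicial tensors, this can be checked on representables. Good inclusions are closed under composition.

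Call an object $\ell\in A$ *Σ-free* if $\Sigma_n$ acts freely on $(y\ell)^{\otimes n}\otimes *$ for all $n$.

**Lemma 4.2.** *Let $A'=A[X]$, with inclusion $i:A\to A'$.*

*(a) If $A$ and $O$ are flat, so is $A'$. Every Σ-free object of $A$ is Σ-free in $A'$.*

*(b) The inclusion $i$ is good.*

*(c) There is a coalgebra map $f:i_!X\to yY$. Every monoidal $h:NA\to\mathcal C$ has a monoidal extension $h'$ to $NA'$ for which $\hat h'(f)$ is an equivalence.*

*Proof.* (a) The summands with $U=\emptyset$ in (2) define a monoidal functor $j:A\times E^{op}\to A'$ that is bijective on objects. Writing $\boxtimes$ for the external product, we have

$$j^*y(b,t)=\coprod_{U\subset t}(yb\otimes X^U)\boxtimes E(t\setminus U,-).$$

The map $j^*y(b,t)\otimes j^*y(b',t')\to j^*y(b\otimes b',tt')$ sends the summand $(U,U')$ isomorphically onto the summand $U\sqcup U'$. Hence $j^*$ is monoidal. It also preserves colimits, and it preserves and detects monomorphisms and objectwise weak equivalences.

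It thus suffices to show that $A\times E^{op}$ is flat. A presheaf on this category is a functor $E\to\widehat A$, and $F\otimes G$ is the left Kan extension of $(p,q)\mapsto F(p)\otimes G(q)$ along concatenation. So flatness follows from that of $A$ and of $O$.

The assertion about Σ-freeness follows from $j^*((y\ell)^{\otimes n}\otimes *)=((y\ell)^{\otimes n}\otimes *)\boxtimes *$.

(b) Formula (2) shows that $i$ is fully faithful and that

$$(i_!F)(a,s)=F(a)\times E(\emptyset,s),\qquad i^*y(b,t)=yb\otimes X^t.$$

The first formula shows that $i_!$ is left Quillen in the injective case. In the projective case this is automatic. The second shows that $i^*$ is monoidal and takes representables to cofibrant objects. Thus $i^*$ preserves cofibrations in both cases.

(c) We have $i^*yY=X$ as coalgebras. Let $f$ be the counit $i_!i^*yY\to yY$. It is a coalgebra map because the adjunction is monoidal. Put $h'=\hat h\,i^*y$. By (b), $i^*$ is left Quillen, so (H2) gives $\hat h'\simeq\hat h\,i^*$. Finally, $i^*f$ is an isomorphism. ∎

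**Lemma 4.3.** *Let $A$ be the union of a chain $(A_\alpha)$ in which all inclusions are good. If all $A_\alpha$ are flat, so is $A$. An object that is Σ-free in all $A_\alpha$ is Σ-free in $A$. Each inclusion $i:A_\alpha\to A$ is good.*

*Proof.* The coend formula gives

$$(F\otimes G)(a)=\operatorname{colim}_\beta\,(F|A_\beta\otimes G|A_\beta)(a).$$

Monomorphisms, weak equivalences and free actions are stable under filtered colimits. This gives the first two assertions.

The conditions on $i^*$ can be checked on one or two representables at a time, and these lie in some $A_\beta$. The restriction of $i_!F$ to $A_\beta$ is the left Kan extension along $A_\alpha\subset A_\beta$. Hence, in the injective case, $i_!$ preserves monomorphisms and objectwise weak equivalences. ∎

## 5. Construction of the model

Add the trivial operad to $\mathfrak O$, and write $\mathcal D_O=\mathrm{CoAlg}_O(\mathcal C)$. Choose an uncountable regular cardinal $\kappa$ such that each $O\in\mathfrak O$ has fewer than $\kappa$ simplices and each $\mathcal D_O$ is $\kappa$-compactly generated.

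Let $I_O$ be the set of maps $S^{n-1}\otimes G\to G$ with $n\ge0$, where $G$ runs through representatives of the $\kappa$-compact objects of $\mathcal D_O$. A map with the right lifting property against $I_O$ induces an equivalence on each $\mathrm{Map}(G,-)$, so it is an equivalence.

We build a continuous chain $(A_\alpha)_{\alpha\le\kappa}$ of good inclusions, with compatible monoidal functors $h_\alpha:NA_\alpha\to\mathcal C$.

Start with $A_0=\mathrm{Env}(\mathrm{Ass})^{op}$, and let $h_0$ be constant at the unit. This category is flat by Proposition 3.1. Its generating object $\ell$ is a coassociative coalgebra. It is Σ-free, because the unit of $\widehat{A_0}$ is terminal and $\Sigma_n$ acts freely on $\mathrm{Env}(\mathrm{Ass})(n,m)$.

Given $(A_\alpha,h_\alpha)$, let $\mu_\alpha$ be the maximum of $\kappa$ and the number of simplices of $A_\alpha$. Consider the following tasks, for all $O\in\mathfrak O$.

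- For each isomorphism class of $X\in\mathrm{CoAlg}_O(\widehat{A_\alpha}{}^c)$ with at most $\mu_\alpha$ simplices, apply Lemma 4.2(c) to $X$.
- For each $X\in\mathrm{CoAlg}_O(A_\alpha)$, each $U\to V$ in $I_O$, and each homotopy class $U\to h_\alpha X$, apply Lemma 4.1 to $h_\alpha X\to h_\alpha X\amalg_UV$.

These tasks form a set. Well-order it and perform the tasks successively, transporting the data to the current category by inclusion or left Kan extension. Take unions at limit steps. Let $(A_{\alpha+1},h_{\alpha+1})$ be the result, and take unions at limit $\alpha$.

Put $A=A_\kappa$ and $h=h_\kappa$, with inclusions $i_\alpha:A_\alpha\to A$. By Lemmas 4.2 and 4.3, all inclusions are good, $\ell$ remains Σ-free, and in the injective case all the categories are flat.

Let $W$ be the class of maps of $\widehat A$ inverted by the induced functor $\mathcal P(NA)\to\mathcal C$. It is a strongly saturated class generated by a set [HTT, 5.5.4.16]. Let $\mathbf M$ be the left Bousfield localization of $\widehat A$ with weak equivalences $W$. It is left proper, combinatorial and simplicial [HTT, A.3.7.3].

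The model category $\mathbf M$ is also monoidal. If $K$ is cofibrant, then $K\otimes-$ preserves maps in $W$ between cofibrant objects, because $\hat h$ is monoidal. By the universal property of localization, it is left Quillen on $\mathbf M$. The generating cofibrations have cofibrant domains, so two-out-of-three gives the pushout product axiom.

From now on, weak equivalence means a map in $W$. By construction and (H2), every $O\in\mathfrak O$ has the following two properties.

**(R)** If $\alpha<\kappa$ and $X\in\mathrm{CoAlg}_O(\widehat{A_\alpha}{}^c)$ has at most $\mu_\alpha$ simplices, there is a weak equivalence of coalgebras $i_{\alpha!}X\to yX^1$, where $X^1$ is a coalgebra in $A_{\alpha+1}$.

**(E)** If $\beta<\kappa$ and $X^1$ is a coalgebra in $A_\beta$, then every pushout $hX^1\to hX^1\amalg_UV$ of a map in $I_O$ is the image of a strict coalgebra map $X^1\to X^2$ in $A$, up to equivalence under $hX^1$.

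## 6. Proof of Theorem A

This section applies in both cases. Fix $O\in\mathfrak O$, and put $\mathcal K=\mathrm{CoAlg}_O(\mathbf M^c)$ and $\mathcal D=\mathcal D_O$. Define cofibrations and weak equivalences in $\mathcal K$ colourwise.

Colimits of strict coalgebras are computed colourwise. The diagonal of $\Delta^1$ makes $X\otimes\Delta^1$ a cylinder in $\mathcal K$. Thus $\mathcal K$ is a category of cofibrant objects in the sense dual to [Bro], with factorizations given by mapping cylinders. The functor $\hat h:\mathcal K\to\mathcal D$ inverts exactly the weak equivalences and preserves the colimits listed in (H1).

**Lemma 6.1.** *Every $X\in\mathcal K$ is a $\kappa$-directed colimit of coalgebras $i_{\alpha!}X'$ to which* (R) *applies.*

*Proof.* Since $i_\alpha$ is good, $i_\alpha^*X$ is a coalgebra with cofibrant components. Call a subcoalgebra of it *small* if it has at most $\mu_\alpha$ simplices, its components are cofibrant, and its inclusion is a cofibration.

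We first show that any set of at most $\mu_\alpha$ simplices lies in a small subcoalgebra. In the projective case, write $i_\alpha^*X_c$ as the image of an idempotent $e_c$ on a cell complex $Z_c$. In the injective case, take $Z_c=i_\alpha^*X_c$ and $e_c=\mathrm{id}$, and read "subcomplex" as "subpresheaf".

Choose increasing subcomplexes $Z_c^m$, for $m<\omega$, each with at most $\mu_\alpha$ simplices, such that:

- the $Z_c^0$ contain the given simplices;
- $e_cZ_c^m\subset Z_c^{m+1}$;
- the structure maps send $O(t;c)\otimes e_cZ_c^m$ into the image of $\bigotimes_i e_{t_i}Z_{t_i}^{m+1}$.

This is possible because a simplex of a Day convolution is represented using one simplex of each factor.

Put $X'_c=e_c(\bigcup_mZ_c^m)$. Its inclusion into $i_\alpha^*X_c$ is a retract of a subcomplex inclusion, so it is a cofibration between cofibrant objects. Tensor products of these inclusions are therefore monomorphisms. Hence the coalgebra structure restricts to $X'$, which is the required small subcoalgebra.

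Now consider the pairs $(\alpha,X')$ with $\alpha<\kappa$ and $X'\subset i_\alpha^*X$ small. Declare $(\alpha,X')\le(\beta,X'')$ if $\alpha\le\beta$ and $X'\subset X''|A_\alpha$. By the above and the regularity of $\kappa$, this poset is $\kappa$-directed. By adjunction, the coalgebras $i_{\alpha!}X'$ form a diagram over $X$. For $a\in A_\alpha$ we have $(i_{\alpha!}X')(a)=X'(a)$, so the colimit at any object $a$ is a directed union equal to $X(a)$. ∎

**Proposition 6.2.** *For every $X\in\mathcal K$ and every map $\varphi:\hat hX\to Z$ in $\mathcal D$, there are a cofibration $X\to X'$ in $\mathcal K$ and an equivalence $\hat hX'\simeq Z$ under $\hat hX$.*

*Proof.* Suppose first that $\varphi$ is the pushout of a map $U\to V$ in $I_O$ along a map $U\to\hat hX$. Since $U$ is $\kappa$-compact, Lemma 6.1 and (H1) factor the latter map through $\hat hX^0$, for some map $X^0\to X$ such that (R) applies to $X^0$.

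Choose a weak equivalence $X^0\to yX^1$ as in (R). By (E), choose $X^1\to X^2$ realizing the pushout along $U\to\hat hX^0\simeq hX^1$. Factor $X^0\to yX^2$ as a cofibration $X^0\to X^3$ followed by a weak equivalence. Then

$$X\to X\amalg_{X^0}X^3$$

realizes $\varphi$, by (H1).

For general $\varphi$, run the small object argument in the ∞-category $\mathcal K\times_{\mathcal D}\mathcal D_{/Z}$, starting from $(X,\varphi)$. In each round, well-order the homotopy classes of lifting problems of maps in $I_O$ against the current map to $Z$. Solve them successively by pushouts, realizing each by a cofibration as above. At limit steps take colimits in $\mathcal K$. These are preserved by $\hat h$, so they inherit maps to $Z$.

After $\kappa$ rounds we obtain a cofibration $X\to X'$ and a map $\hat hX'\to Z$ under $\hat hX$. By $\kappa$-compactness, this map has the right lifting property against $I_O$. It is therefore an equivalence. ∎

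We finish with the approximation argument of Waldhausen and Cisinski [Cis, §7.6]. Put $\mathcal L=\mathcal K[W^{-1}]$. It has finite colimits, and the induced functor $H:\mathcal L\to\mathcal D$ preserves them [Cis, §7.5].

Every morphism of $\mathcal L$ is a fraction $w^{-1}f$ [Bro, Theorem 1], so $H$ is conservative. Proposition 6.2 with $X=\emptyset$ shows that $H$ is essentially surjective.

For full faithfulness, take a map $S^{n-1}\to\mathrm{Map}_{\mathcal L}(X,X')$ with $n\geq0$, and form

$$v:X'\to Q=X\amalg_{S^{n-1}\otimes X}X'.$$

Extensions of the given map along $S^{n-1}\to\mathrm{pt}$ correspond to retractions of $v$. Likewise, extensions of its image in $\mathrm{Map}_{\mathcal D}(HX,HX')$ correspond to retractions $r:HQ\to HX'$ of $Hv$.

Given such an $r$, realize it by $q:Q\to Q'$ using Proposition 6.2. Then $H(qv)$ is an equivalence, so $qv$ is an equivalence. Thus $(qv)^{-1}q$ is a retraction of $v$ whose image is $r$, under $HX'$. It follows that

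$$\mathrm{Map}_{\mathcal L}(X,X')\to\mathrm{Map}_{\mathcal D}(HX,HX')$$

has the right lifting property against every $S^{n-1}\to\mathrm{pt}$. It is therefore an equivalence, and so is $H$.

For the trivial operad, this says that the monoidal functor $\mathbf M^c[W^{-1}]\to\mathcal C$ is an equivalence. So $\mathbf M$ presents $\mathcal C$, and for general $O$ the functor $H$ is (1). The projective case proves Theorem A. ∎

## 7. Proof of Theorem B

Take $\mathbf M$ from the injective case. Part (1) holds by construction.

### Coalgebras

The category $\mathrm{CoAlg}_O(\mathbf M)$ is obtained from a power of $\mathbf M$ by inserters and equifiers of accessible functors, so it is accessible [AR, 2.72, 2.76]. Its colimits are computed colourwise. Hence it is locally presentable, and the forgetful functor is a left adjoint.

By [BHK+, Theorem 2.23], the left-induced model structure exists and is combinatorial provided that every map $p:X\to X'$ with the right lifting property against all colourwise cofibrations is a weak equivalence. We check this by the cylinder argument of [HKRS]. Lifting against $\emptyset\to X'$ gives a section $s$. Lifting against $X\otimes\partial\Delta^1\to X\otimes\Delta^1$ gives a homotopy from $sp$ to the identity. So $p$ is a weak equivalence.

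Coalgebras are tensored colourwise, using the diagonal of $O$, and each simplicial set $K$ gives a coalgebra $K\otimes\mathbb 1$. These operations preserve colimits in each variable, so they have right adjoints. The pushout product axioms are inherited from $\mathbf M$. Section 6 identifies the localization with $\mathrm{CoAlg}_O(\mathcal C)$. This identification is monoidal, since it is induced by the monoidal functor $\hat h$ [HA, 3.2.4.4]. This proves (2).

Associative monoids rigidify in any combinatorial monoidal model category in which all objects are cofibrant [HA, 4.1.8.3–4]. So (2) implies the case $P=\mathrm{Ass}$ of (4).

### The positive model structure

To prove (3) and the rest of (4) together, let $\mathbf V$ be either $\mathbf M$ or $\mathrm{CoAlg}_{\mathrm{Ass}}(\mathbf M)$. We adapt J. Smith's idea of a positive model structure; compare [Shi, PS2].

The coalgebra $L=y\ell$ is an object of $\mathbf V$. Its counit is a weak equivalence, since $h_0$ is constant. It gives a natural weak equivalence $e_X:L\otimes X\to X$.

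Let $I$ be a set of generating cofibrations of $\mathbf V$, and suppose that $p:X\to X'$ has the right lifting property against $L\otimes I$. Then it has this property against $L\otimes i$ for every cofibration $i$. Lifting gives a map $s:L\otimes X'\to X$ with $ps=e_{X'}$, and then a homotopy $s\circ(L\otimes p)\simeq e_X$. Thus $p$ is invertible in the homotopy category, so it is a weak equivalence.

The weak equivalences in the saturation of $L\otimes I$ are trivial cofibrations of $\mathbf V$. They are therefore closed under pushout and transfinite composition. Smith's theorem [Bek, 1.7] now gives a combinatorial model structure $\mathbf V^+$ with the same weak equivalences and with generating cofibrations $L\otimes I$.

The identity $(L\otimes i)\,\square\,i'=L\otimes(i\,\square\,i')$ shows that $\mathbf V^+$ is simplicial and satisfies the pushout product axiom. The maps $e_X$ give the unit axiom. The generating cofibrations have cofibrant domains, so we may choose generating trivial cofibrations with cofibrant domains [Bar, Corollary 2.7].

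**Lemma 7.1.** *Let $V_1,\dots,V_r$ be cofibrant in $\mathbf V^+$, and let $G=\prod_i\Sigma_{n_i}$. For every presheaf $Z$ with $G$-action, $G$ acts freely on the presheaf $Z\otimes\bigotimes_iV_i^{\otimes n_i}$.*

*Proof.* This presheaf maps equivariantly to each $V_i^{\otimes n_i}\otimes *$. It therefore suffices to show that $\Sigma_n$ acts freely on $V^{\otimes n}\otimes *$ for every $n$ and every cofibrant $V\in\mathbf V^+$.

This property holds for $V=\emptyset$, and it passes to retracts and colimits of chains. Suppose it holds for $V$, and let $V\to V'$ be a pushout of $L\otimes i$, where $i:K\to K'$ lies in $I$. The standard filtration of $V^{\otimes n}\to V'^{\otimes n}$ has as its $k$-th step a pushout of the monomorphism

$$\Sigma_n\times_{\Sigma_{n-k}\times\Sigma_k}\big(V^{\otimes(n-k)}\otimes(L\otimes i)^{\square k}\big).$$

The presheaf $V^{\otimes(n-k)}\otimes(L\otimes K')^{\otimes k}\otimes *$ maps equivariantly to $V^{\otimes(n-k)}\otimes *$ and to $L^{\otimes k}\otimes *$. Since $\ell$ is Σ-free, $\Sigma_{n-k}\times\Sigma_k$ acts freely on it. Hence, after tensoring with $*$, each step adds only free $\Sigma_n$-orbits. ∎

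### Algebras

Let $P$ be a coloured operad in $\mathbf V$, and let $j$ be a generating trivial cofibration of $\mathbf V^+$. A pushout of $P$-algebras along the free map on $j$ is, in each colour, a countable composite of pushouts of maps

$$Z_n\otimes_{\Sigma_n}j^{\square n}$$

for certain $\Sigma_n$-objects $Z_n$ [WY, Proposition 4.3.17].

The map $Z_n\otimes j^{\square n}$ is a trivial cofibration in $\mathbf V$. By Lemma 7.1 the action on its target is free, and hence so is the action on its source. Their orbits are thus homotopy orbits, and the quotient map is again a trivial cofibration in $\mathbf V$.

Filtered colimits of algebras are computed in $\mathbf V$. So all relative cell complexes built from these free maps are weak equivalences. Kan's transfer theorem gives a combinatorial model structure on $\mathrm{Alg}_P(\mathbf V^+)$. It is simplicial, since cotensors are computed in $\mathbf V$.

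Now let $P$ be a simplicial operad, and put $\mathcal V=\mathbf V[W^{-1}]$. We show that

$$\mathrm{Alg}_P(\mathbf V)[W^{-1}]\to\mathrm{Alg}_P(\mathcal V)\tag{3}$$

is an equivalence, by Lurie's monadicity argument [HA, 4.7.3.16]. Both sides have conservative forgetful functors to a power of $\mathcal V$, and these have left adjoints. It remains to check that the forgetful functors preserve geometric realizations and that (3) preserves free algebras.

*Realizations.* For the right side this is [HA, 3.2.3.1]. On the left side, every simplicial diagram is represented by a strict one [HA, 1.3.4.25], and its colimit is the realization of a Reedy cofibrant replacement. Realization in $\mathbf V$ is the objectwise diagonal. It is monoidal, so its adjunction with $X\mapsto X^{\Delta^\bullet}$ lifts to $P$-algebras. Hence realizations of algebras are computed in $\mathbf V$, where the diagonal always computes the homotopy colimit.

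*Free algebras.* Let $(V_c)$ be a family of cofibrant objects of $\mathbf V^+$. The free strict algebra on it has components

$$\coprod_{[t]}P(t;c)\otimes_{\mathrm{Aut}(t)}V^t,$$

where $[t]$ runs over lists of colours up to permutation and $\mathrm{Aut}(t)$ is the group of colour-preserving permutations. By Lemma 7.1 these orbits are homotopy orbits. The formula therefore computes the free algebra in $\mathcal V$ [HA, §3.1.3].

So (3) is an equivalence. Taking $\mathbf V=\mathbf M$ proves part (3) of the theorem. Taking $\mathbf V=\mathrm{CoAlg}_{\mathrm{Ass}}(\mathbf M)$ and using part (2) completes part (4). ∎

## 8. Two model structures are necessary

The following variant of Lewis's obstruction [Lew] shows that $\mathbf M$ and $\mathbf M^+$ cannot be merged. It also shows that the admissible models of spectra in [BC] cannot rigidify cocommutative coalgebras on cofibrant objects.

**Proposition 8.1.** *Let $\mathbf S$ be a simplicial monoidal model category of spectra in which commutative monoids carry the transferred model structure. Then no cofibrant object equivalent to the sphere spectrum admits a strict counital cocommutative coalgebra structure.*

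*Proof.* Suppose that $X$ is such a coalgebra, and let $R$ be a fibrant replacement of the unit in commutative monoids. Convolution makes $\mathrm{Map}(X,R)\simeq QS^0$ a strictly commutative simplicial monoid. Its identity component is then a product of Eilenberg–Mac Lane spaces.

All components of $QS^0$ are equivalent, and composition with the Hopf map is nonzero on $\pi_2\to\pi_3$, because $\eta^3\ne0$ in the stable stems. This operation vanishes on a product of Eilenberg–Mac Lane spaces, a contradiction. ∎
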